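\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Semidefinite descriptions of entanglement classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V=\C^{d_1}\otimes\dots\otimes\C^{d_n}$, where $n\ge2$ and all $d_i\ge2$. Let $X\ne\{0\},V$ be a nonempty algebraic subset of $V$ which is invariant under invertible transformations of the factors. The matrices $xx^*$, $x\in X$, generate a convex cone, called an entanglement class. Examples are the separable matrices, the matrices of Schmidt number at most $k$, the biseparable matrices, and the zero sets of polynomial entanglement measures. We determine all entanglement classes which are linear images of sets defined by linear matrix inequalities. There are exactly two, namely the separable cones over $\C^2\otimes\C^2$ and $\C^2\otimes\C^3$. The proof rests on a local condition valid for an arbitrary complex algebraic cone $X$: if the associated matrix cone has a semidefinite description, then every quadric in the second fundamental form of $X$ has rank at most two.
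\end{abstract}

\section{Introduction}

Let $X\subset\C^N$ be an {\sl algebraic cone}, i.e.\ the common zero set of some nonconstant homogeneous polynomials. Denote by $\Sigma(X)$ the convex cone of all finite sums $\sum_l x_lx_l^*$ with $x_l\in X$. Its dual consists of the hermitian forms which are nonnegative on $X$. In quantum information theory $X$ is a set of pure states and $\Sigma(X)$ is the cone of their mixtures.

The principal examples arise when $\C^N$ is a tensor product and $X$ is invariant under invertible transformations of the factors, known as SLOCC transformations. We then call $\Sigma(X)$ an {\sl entanglement class}. The product vectors yield the separable cone. With two factors, the vectors of Schmidt rank at most $k$ yield the matrices of Schmidt number at most $k$, whose dual is the cone of $k$-positive maps \cite{TH}. With more factors one obtains the W class of three qubits \cite{ABLS}, and the biseparable cone, whose complement defines genuine multipartite entanglement \cite{JMG}. Every homogeneous polynomial invariant defines an entanglement measure \cite{VDD}, such as the concurrence \cite{Wootters} or the three-tangle \cite{CKW}, and the zero set of this measure is an entanglement class too. From four qubits on, there are uncountably many classes.

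One would like to describe these cones by linear matrix inequalities, since membership and optimization then become semidefinite programs. For the separable cones over $\C^2\otimes\C^2$ and $\C^2\otimes\C^3$ this is achieved by the PPT condition, which requires the matrix and its partial transpose to be positive semidefinite (PSD). This is the content of the theorems of St{\o}rmer and Woronowicz \cite{Stormer,Woronowicz,HHH}. Hildebrand \cite{Hildebrand} found all dimensions in which the PPT condition is exact when one factor is real and the other is complex or quaternionic.

Failure of the PPT condition does not exclude other descriptions, possibly with additional variables. A method for excluding all of them was found by Scheiderer \cite{Scheiderer}. Fawzi \cite{Fawzi} applied it to show that the separable cone over $\C^m\otimes\C^n$, $m,n\ge2$, has no semidefinite description if $mn>6$. This is the result closest to ours. It does not decide the question for the larger classes, which may be generated by a hypersurface. If this hypersurface is a quadric, there is even a closed formula for testing membership \cite{Uhlmann}.

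\medskip

We settle the question for all entanglement classes, with any number of factors of any dimensions. Apart from the zero cone and the PSD cone, {\sl the two cones of St{\o}rmer and Woronowicz are the only entanglement classes with a semidefinite description} (Theorem \ref{main}). The set $X$ may be singular or reducible, and may have any codimension. The proof has three parts.

First, we find an obstruction which needs no symmetry and can be read off from the second derivatives of $X$ at a single point. If $\Sigma(X)$ has a semidefinite description, then all quadrics in the second fundamental form of $X$ have rank at most two. Second, we show that the only irreducible invariant cones with this property are those whose elements split off a fixed factor $\C^2$. Third, we exclude these cones and their unions, except in the two known cases, by means of an explicit polynomial with nine zeros.

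\medskip

The paper is organized in the following way. Section 2 fixes the definitions. Section 3 recalls the link between semidefinite descriptions and sums of squares. The obstruction is proved in Section 4. Section 5 treats the cones which split off a factor $\C^2$, and Section 6 shows that no other invariant cones remain. The classification and its consequences are collected in the last section. The appendix contains the projective differential geometry used in Section 6.

\section{Definitions and preliminaries}

Let ${\cal S}(r)$ be the space of real symmetric $r\times r$ matrices and $S_+(r)$ the cone of PSD matrices in it. We identify a hermitian matrix $H$ with the form $H(x)=x^*Hx$. A real-valued polynomial in complex variables and their conjugates is called a {\sl sum of squares} if it is a sum of squares of real-valued polynomials of this kind. We use the standard fact that the sums of squares of bounded degree form a closed cone.

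\begin{definition}
A convex set is {\sl semidefinite representable}, or just {\sl representable}, if it equals $\pi[{\cal A}\cap S_+(r)]$ for some $r$, some affine subspace ${\cal A}\subset{\cal S}(r)$ and some linear map $\pi$.
\end{definition}

Linear images and linear sections of representable sets are representable. A closed convex cone is representable if and only if its dual is; see e.g.\ \cite{GPT,Scheiderer}. The cones $\Sigma(X)$ are closed, because they have a compact base.

\begin{lemma}\label{section}
Let $\iota:\C^M\to\C^N$ be linear and injective. If $\Sigma(X)$ is representable, then so is $\Sigma(\iota^{-1}[X])$.
\end{lemma}

\begin{proof}
A sum $\sum_l x_lx_l^*$ has its range in $\iota[\C^M]$ if and only if every $x_l$ lies there. Hence $\Sigma(\iota^{-1}[X])$ is isomorphic to a linear section of $\Sigma(X)$.
\end{proof}

\begin{definition}
Let $n\ge2$ and $d_1,\dots,d_n\ge2$. Put
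\[
V=\C^{d_1}\otimes\dots\otimes\C^{d_n},\qquad
G=SL_{d_1}(\C)\times\dots\times SL_{d_n}(\C).
\]
If $X\subset V$ is a $G$-invariant algebraic cone, then $\Sigma(X)$ is an {\sl entanglement class}. Both $X$ and $\Sigma(X)$ are called {\sl nontrivial} if $X\ne\{0\},V$.
\end{definition}

Let now $X\subset\C^N$ be any algebraic cone and $x\ne0$ a smooth point of $X$. In particular, $x$ lies on only one irreducible component. Choose linear coordinates $(t,z,w)\in\C\times\C^k\times\C^c$ such that $x=(1,0,0)$ and the tangent space $T_x$ is $\{w=0\}$. Near $x$, the set $X\cap\{t=1\}$ is the graph of a holomorphic semialgebraic map
\begin{equation}\label{graph}
w=\varphi(z)=Q(z)+O(\|z\|^3),
\end{equation}
where the components $Q_1,\dots,Q_c$ of $Q$ are complex quadratic forms.

\begin{definition}
The {\sl second fundamental form} $\II_x$ is the linear span of $Q_1,\dots,Q_c$. We say that $X$ satisfies the {\sl rank two condition} if at every smooth point $x\ne0$ all elements of $\II_x$ have rank at most two.
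\end{definition}

As a space of quadratic forms on $T_x/\C x$, the space $\II_x$ does not depend on the coordinates. The points at which it contains a form of rank at least three make up an open set.

\section{Semidefinite descriptions and sums of squares}

The two lemmas of this section are a version of Scheiderer's method \cite{Scheiderer}; see also \cite{Fawzi,GPT}. We give proofs in the form which we need. From real algebraic geometry we use that semialgebraic families of nonempty sets have semialgebraic selections, and that a semialgebraic function on an open subset of $\R^k$ is analytic on a dense open subset \cite{BCR}.

\begin{lemma}\label{factor}
Let $\Sigma(X)$ be representable. Then there is a finite-dimensional space ${\cal F}$ of real semialgebraic functions on $X$ such that every hermitian form which is nonnegative on $X$ is, on $X$, a sum of squares of elements of ${\cal F}$.
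\end{lemma}

\begin{proof}
Let $\Sigma(X)=\pi[{\cal A}\cap S_+(r)]$. After passing to a face of $S_+(r)$ we may assume that ${\cal A}$ contains a positive definite matrix. Select semialgebraically $A(x)\in{\cal A}\cap S_+(r)$ with $\pi(A(x))=xx^*$ for $x\in X$. Let ${\cal F}$ be spanned by the constants and the entries of $A(x)^{1/2}$.

If $H$ is nonnegative on $X$, then $A\mapsto\tr(H\pi(A))$ is nonnegative on ${\cal A}\cap S_+(r)$. By semidefinite duality there are $B\succeq0$ and $\beta\ge0$ such that this function equals $\tr(BA)+\beta$ on ${\cal A}$. Hence $H(x)=\|B^{1/2}A(x)^{1/2}\|^2+\beta$, where the norm is the Frobenius norm.
\end{proof}

\begin{lemma}\label{limit}
Let ${\cal F}$ be a finite-dimensional space of real analytic functions on a ball around $0\in\R^k$. For small $\delta>0$ let $p_\delta$ be a sum of squares of elements of ${\cal F}$. Suppose that $p_\delta(\delta y)\to p(y)$ as $\delta\to0$, for every $y\in\R^k$. Then $p$ is a sum of squares of polynomials.
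\end{lemma}

\begin{proof}
By Gaussian elimination, ${\cal F}$ has a basis $f_1,\dots,f_m$ whose lowest homogeneous Taylor terms $g_1,\dots,g_m$ are linearly independent. The vector $f^\delta(y)$ with entries $\delta^{-\deg g_j}f_j(\delta y)$ converges to $g(y)=(g_1(y),\dots,g_m(y))^T$. Write
\[
p_\delta(\delta y)=f^\delta(y)^TB_\delta f^\delta(y),\qquad B_\delta\succeq0.
\]
Choose $y_1,\dots,y_m$ such that the vectors $g(y_l)$ form a basis of $\R^m$. The matrices $\sum_l f^\delta(y_l)f^\delta(y_l)^T$ have a positive definite limit, and their scalar products with $B_\delta$ converge. Hence $B_\delta$ stays bounded. Any accumulation point $B\succeq0$ satisfies $p=g^TBg$.
\end{proof}

\section{Representability implies the rank two condition}

In this section $X$ is an arbitrary algebraic cone. We construct a hermitian form whose negative set is a small ellipsoid lying next to $X$. Its nonnegativity on $X$ can then be checked locally. The construction starts from the following polynomial.

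\begin{lemma}\label{quadric}
Let $3\le\rho\le k$ and $q(z)=z_1^2+\dots+z_\rho^2$. The polynomial
\[
p_0(z)=1+\re z_1+\sum_{j=2}^k|z_j|^2+|q(z)|^2
\]
is positive on $\C^k$ and is not a sum of squares.
\end{lemma}

\begin{proof}
Put $u=|z_1|$ and $v=|q(z)|$. Then $\sum_{j\ge2}|z_j|^2\ge|q(z)-z_1^2|\ge u^2-v$. Therefore $p_0\ge1-u+u^2-v+v^2\ge\frac12$.

Suppose that $p_0=\sum_l g_l^2$. Each $g_l$ has degree at most two. Write its quadratic part as $\re b_l+h_l$, with $b_l$ a complex quadratic form and $h_l$ a hermitian form. The squares of these parts add up to $|q|^2$, so each part vanishes on the cone $q=0$. Multiplication of $z$ by $i$ preserves this cone and $h_l$, and changes the sign of $b_l$. Thus $h_l$ itself vanishes on the cone.

Let $e_1,\dots,e_k$ be the canonical basis. For distinct $a,b\in\{1,2,3\}$ the cone contains both vectors $e_a\pm ie_b$, and hence $h_l(e_a)+h_l(e_b)=0$. These three equations give $h_l(e_1)=0$. Consequently
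\[
g_l(se_1)=\alpha_l+\re(\beta_ls)+\re(\gamma_ls^2),\qquad s\in\C,
\]
for some constants $\alpha_l\in\R$, $\beta_l,\gamma_l\in\C$. Averaging the identity
$1+\re s+|s|^4=\sum_l g_l(se_1)^2$ over the circle $|s|=u$, we get
\[
1+u^4=\sum_l\alpha_l^2+\frac{u^2}2\sum_l|\beta_l|^2+\frac{u^4}2\sum_l|\gamma_l|^2 .
\]
So all $\beta_l$ vanish. But then $1+\re s+|s|^4$ would be an even function of $s$, which it is not.
\end{proof}

\begin{theorem}\label{ranktwo}
Let $X\subset\C^N$ be an algebraic cone. If $\Sigma(X)$ is representable, then $X$ satisfies the rank two condition.
\end{theorem}

\begin{proof}
Let ${\cal F}$ be as in Lemma \ref{factor}, and suppose that some $\II_x$ contains a form of rank $\rho\ge3$. This persists, with a possibly larger $\rho$, when $x$ is moved slightly along the graph (\ref{graph}). We may therefore assume that the functions $z\mapsto f(1,z,\varphi(z))$, $f\in{\cal F}$, are analytic near $z=0$. After linear changes of $z$ and of $w$ we have $Q_1=q$, with $q$ as in Lemma \ref{quadric}.

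By this lemma and the closedness of the sums of squares, we can fix $\varepsilon>0$ such that the positive polynomial
\[
p(z)=p_0(z)+\varepsilon|z_1|^2+\varepsilon\sum_{j=2}^c|Q_j(z)|^2
\]
is not a sum of squares. We have $p(z)=H(1,z,Q(z))$ for the hermitian form
\[
H(t,z,w)=|t|^2+\re(\bar tz_1)+\varepsilon|z_1|^2+\sum_{j=2}^k|z_j|^2+|w_1|^2+\varepsilon\sum_{j=2}^c|w_j|^2 .
\]
This form is positive definite on the hyperplane $t=0$. Hence the set $E=\{(z,w)\,|\,H(1,z,w)\le0\}$ is compact. Put
\[
H_\delta(t,z,w)=H(t,z/\delta,w/\delta^2).
\]

We claim that $H_\delta$ is nonnegative on all of $X$ for small $\delta>0$. Otherwise there are points $x_\delta\in X$ with $H_\delta(x_\delta)<0$ for a sequence $\delta\to0$. Their $t$-coordinate is nonzero, so we can normalize them as
\[
x_\delta=(1,\delta z_\delta,\delta^2w_\delta),\qquad (z_\delta,w_\delta)\in E.
\]
These points tend to $x$, and hence eventually lie on the graph (\ref{graph}). Thus $w_\delta=Q(z_\delta)+O(\delta)$. Passing to a limit we obtain a point $(z,Q(z))\in E$, contrary to the positivity of $p$. This proves the claim.

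By Lemma \ref{factor}, the function $p_\delta(z)=H_\delta(1,z,\varphi(z))$ is a sum of squares of functions from a fixed finite-dimensional space, analytic near $0$. Moreover, $p_\delta(\delta z)\to p(z)$ for every $z$. By Lemma \ref{limit} the polynomial $p$ is a sum of squares, a contradiction.
\end{proof}

As an illustration, consider the singular $3\times3$ matrices near the point $\mathrm{diag}(1,1,0)$. They satisfy $x_{33}=x_{31}x_{13}+x_{32}x_{23}$ up to terms of third order. This quadric has rank four. Hence the two-qutrit matrices of Schmidt number at most two have no semidefinite description.

\section{Product vectors in $\C^2\otimes\C^r$}

The cone of product vectors in $\C^2\otimes\C^r$ satisfies the rank two condition for every $r$. For $r\ge4$ the associated separable cone is nevertheless not representable \cite{Fawzi}. We need to know this also when $X$ has further components, and so we give a different argument. It uses cubics through eight points, in the manner of Hilbert \cite{Hilbert}.

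Let $e_0,\dots,e_4$ be the canonical basis of $\C^5$, and put $\gamma(s)=(1,s,s^2,s^3,s^4)$. Let $R\subset\C^5$ be the cone over the rational normal quartic. It consists of the multiples of the vectors $\gamma(s)$ and of $e_4$.

\begin{lemma}\label{nine}
There is a hermitian form $K$ on $\C^5$, positive definite on the span of $e_3,e_4$, such that $K(\gamma(s))$ is positive on $\C$ and is not a sum of squares.
\end{lemma}

\begin{proof}
Consider the real polynomial
\begin{align*}
P(u)&=(u-2)^2(u-3)^2(u+4)^2(7u^2+14u+12)\\
&=7u^8-205u^6+130u^5+1776u^4-1720u^3-3600u^2+6912 .
\end{align*}
Its last factor has no real root. Define
\[
p(s)=7|s|^8-205|s|^6+1776|s|^4-3600|s|^2+6912+(130|s|^2-1720)\re s^3 .
\]
This polynomial has degree at most four in each of $s$ and $\bar s$, and
\[
p(ue^{i\theta})=\cos^2\tfrac{3\theta}2\;P(u)+\sin^2\tfrac{3\theta}2\;P(-u).
\]
Hence $p\ge0$. Its zeros are the nine points $2\omega,3\omega,-4\omega$ with $\omega^3=1$, and its Hessian is positive definite at each of them.

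We now move the zero $2$ to infinity. Write $p(2+\xi)=\sum_{a,b=0}^4h_{ab}\xi^a\bar\xi^b$, so that $h_{00}=h_{01}=h_{10}=0$ and $h_{11}>0$. Put
\[
\tilde p(s)=|s|^8p(2+1/s)=\sum_{a,b=0}^4h_{ab}s^{4-a}\bar s^{4-b}.
\]
This is a nonnegative polynomial of total degree six on $\C=\R^2$, with positive definite leading form. Regarded as a ternary sextic, it has exactly eight zeros in the real projective plane, all with positive definite Hessian.

No four of these zeros lie on a line, and no seven on a smooth conic. Otherwise the restriction of $\tilde p$ to this real curve, a binary form of degree $6$ or $12$, would have too many double zeros and would vanish identically. It follows that the cubic forms vanishing at the eight points form a space of dimension two \cite[Section V.4]{Hartshorne}.

Suppose that $\tilde p$ is a sum of squares. The summands lie in this space, and so $\tilde p=g_1^2+g_2^2$ with real cubic forms $g_1,g_2$. Since the Hessians are definite, the two cubics meet transversally at the eight points. They have no common factor. Indeed, such a factor could not vanish at any of these points, and the cofactors, of degree at most two, would have eight transversal intersections. By B\'ezout's theorem the cubics have exactly one further common point. It is fixed by complex conjugation, and is therefore a ninth real zero of $\tilde p$. This contradiction shows that $\tilde p$ is not a sum of squares.

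For small $\varepsilon>0$ the positive polynomial $\tilde p(s)+\varepsilon(1+|s|^8)$ is not a sum of squares either. It equals $K(\gamma(s))$ for a hermitian form $K$, whose matrix on the span of $e_3,e_4$ is $\mathrm{diag}(h_{11},\varepsilon)$.
\end{proof}

Denote by $O_s$ the span of $\gamma(s),\gamma'(s),\gamma''(s)$. Thus $O_0$ is the span of $e_0,e_1,e_2$, and $O_0\cap R=\C e_0$.

\begin{lemma}\label{curve}
Let $X'\subset\C^5$ be an algebraic cone with $X'\cap O_0=\{0\}$. Then $\Sigma(R\cup X')$ is not representable.
\end{lemma}

\begin{proof}
Suppose it is, and let ${\cal F}$ be as in Lemma \ref{factor}. We have $X'\cap O_s=\{0\}$ for all $s$ near $0$. Translations of the parameter $s$ are induced by linear automorphisms of $\C^5$ preserving $R$. We may therefore assume that the functions $f(\gamma(s))$, $f\in{\cal F}$, are analytic near $s=0$. Put
\[
D_\delta v=(v_0,v_1/\delta,\dots,v_4/\delta^4),\qquad K_\delta(v)=K(D_\delta v).
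\]
Then $K_\delta(\gamma(\delta s))=K(\gamma(s))$, and so $K_\delta$ is nonnegative on $R$.

On the unit vectors $v\in X'$, the quantity $|v_3|+|v_4|$ is bounded away from zero. Hence $D_\delta v/\|D_\delta v\|$ approaches the span of $e_3,e_4$ uniformly as $\delta\to0$. Since $K$ is positive definite there, $K_\delta$ is nonnegative on $X'$ for small $\delta$. Lemmas \ref{factor} and \ref{limit} now show that $K(\gamma(s))$ is a sum of squares, contrary to Lemma \ref{nine}.
\end{proof}

\begin{theorem}\label{qubit}
Let $r\ge4$ and let $Y\subset\C^2\otimes\C^r$ be the cone of product vectors. Let $X'$ be an algebraic cone of codimension at least three which does not contain $Y$. Then $\Sigma(Y\cup X')$ is not representable.
\end{theorem}

\begin{proof}
Identify $\C^2\otimes\C^r$ with the $2\times r$ matrices, and define
\[
\iota(v)=\begin{pmatrix}v_0&v_1&v_2&v_3&0&\cdots&0\\ v_1&v_2&v_3&v_4&0&\cdots&0\end{pmatrix}.
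\]
Then $\iota^{-1}[Y]=R$. The projective plane $\mathbb P(\iota[O_0])$ has one point of rank one, and all its other points have rank two.

The connected group $GL_2(\C)\times GL_r(\C)$ preserves $Y$, and is transitive on the matrices of rank one and on those of rank two. A general element $g$ therefore moves the point of rank one off $\mathbb P(X')$. By Kleiman's theorem \cite[III.10.8]{Hartshorne}, general translates in a homogeneous space intersect in the expected dimension. Since $\mathbb P(X')$ has codimension at least three, a general $g$ also moves the rest of the plane off $\mathbb P(X')$. Thus $(g\iota)^{-1}[Y\cup X']$ satisfies the assumption of Lemma \ref{curve}, and Lemma \ref{section} completes the proof.
\end{proof}

\section{Invariant cones satisfying the rank two condition}

By Proposition \ref{dichotomy} in the appendix, a cone satisfying the rank two condition comes with a family of linear subspaces depending on at most two parameters. A large group cannot act nontrivially on such a family.

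\begin{lemma}\label{orbit}
Let a connected semisimple complex group act irreducibly on $\C^N$. Let $Z\ne\{0\},\C^N$ be an invariant irreducible algebraic cone satisfying the rank two condition. Then one of the following holds for general $x\in Z$.

i) The orbit of $L=T_x$ in the Grassmannian has dimension at most two.

ii) There is a linear subspace $L$ with $x\in L\subset Z$ whose orbit has dimension at most one.

Let $G'$ be the product of the simple factors which act nontrivially on this orbit. Then $G'$ has rank one or two in case i), and rank one in case ii).
\end{lemma}

\begin{proof}
The maps $x\mapsto T_x$ and $x\mapsto L_x$ of Proposition \ref{dichotomy} are defined intrinsically and hence are equivariant. The bounds on their ranks give i) and ii).

Since $L\ne\{0\},\C^N$ and the representation is irreducible, $G'$ is nontrivial. A maximal torus of $G'$ acts on the orbit with finite kernel. A torus acting with finite kernel on an irreducible variety has finite stabilizer at a general point. Thus the rank of $G'$ does not exceed the dimension of the orbit.
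\end{proof}

We return to $V=\C^{d_1}\otimes\dots\otimes\C^{d_n}$. Let $Y_i\subset V$ be the cone of vectors which are products of a vector in the $i$-th factor and an arbitrary vector in the tensor product of the remaining factors.

\begin{theorem}\label{invariant}
Let $Z\subset V$ be a nontrivial irreducible $G$-invariant algebraic cone satisfying the rank two condition. Then $Z=Y_i$ for some $i$ with $d_i=2$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{orbit}. There are finitely many possibilities for $G'$, so one of them occurs for a Zariski dense set of points $x$. Write $V=V'\otimes V''$, where $V'$ collects the factors on which $G'$ acts. The other simple factors of $G$ preserve $L$ and act irreducibly on $V''$. Hence $L=L'\otimes V''$ for a subspace $\{0\}\ne L'\ne V'$.

In case ii) the space $V'$ is a factor $\C^{d_i}=\C^2$, and $L'$ is a line. From $x\in L\subset Z$ we get $Z\subset Y_i=G\cdot L\subset Z$.

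Consider case i). Let $E\subset V'$ be the smallest subspace with $x\in E\otimes V''$, and let $\mathfrak g'$ be the Lie algebra of $G'$. The tangent space $L$ contains $x$ and $\mathfrak g'x$. Therefore
\begin{equation}\label{tangent}
E+\mathfrak g'E\subset L'\ne V' .
\end{equation}
The space $V'$ is $\C^2$, $\C^3$ or $\C^2\otimes\C^2$. In the first two cases $\mathfrak g'e=V'$ for every $e\ne0$, which contradicts (\ref{tangent}).

So $V'$ is the space of $2\times2$ matrices. For an invertible matrix $e$ we have $\C e+\mathfrak g'e=V'$. For $e$ of rank one, $\C e+\mathfrak g'e$ is the tangent hyperplane to the quadric $\det=0$ at $e$, and this hyperplane determines $e$ up to a scalar. By (\ref{tangent}), $E$ is spanned by a single matrix of rank one, and $\dim L'=3$. Thus all elements of $Z$ have the form $a\otimes b\otimes v$ with $a,b\in\C^2$ and $v\in V''$. It follows that
\[
3\dim V''=\dim T_x=\dim Z\le\dim V''+2 .
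\]
Hence $\dim V''=1$, so $V=\C^2\otimes\C^2$ and $Z=Y_1$.
\end{proof}

\section{Conclusions}

Theorems \ref{ranktwo}, \ref{qubit} and \ref{invariant} combine to give the classification.

\begin{theorem}\label{main}
A nontrivial entanglement class is semidefinite representable if and only if it is, up to the order of the factors, the separable cone over $\C^2\otimes\C^2$ or over $\C^2\otimes\C^3$.
\end{theorem}

\begin{proof}
These two cones are described by the PPT condition \cite{Stormer,Woronowicz,HHH}.

Conversely, let $\Sigma(X)$ be nontrivial and representable. Since $G$ is connected, the irreducible components of $X$ are invariant. By Theorem \ref{ranktwo} each of them satisfies the rank two condition on a dense open set, and hence at all its smooth points. By Theorem \ref{invariant} each is a cone $Y_i$ with $d_i=2$. Write $\dim V=2r$. All components then have codimension $r-1$.

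If $r\ge4$, we apply Theorem \ref{qubit}, with $Y$ one component and $X'$ the union of $\{0\}$ and the other components, and obtain a contradiction. Hence $\dim V$ is $4$ or $6$. There are then two factors, and $X$ is the cone of product vectors.
\end{proof}

With two factors the entanglement classes are the Schmidt number cones. Dualizing, we obtain the following result, whose case $k=1$ is Fawzi's theorem.

\begin{corollary}
Let $1\le k<\min(m,n)$. The cone of $k$-positive maps from $m\times m$ to $n\times n$ complex matrices is representable if and only if $k=1$ and $mn\le6$. The same holds for the cone of matrices of Schmidt number at most $k$ over $\C^m\otimes\C^n$. \qed
\end{corollary}

The table displays this for $m\le n$. An entry gives the condition which describes the Schmidt number cone, and ``none'' means that no semidefinite description of any size exists.

\begin{center}
\begin{tabular}{l||c|c|c}
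 & $k=1$ & $2\le k<m$ & $k\ge m$\\
\hline\hline
$m=2$, $n\le3$ & PPT & -- & PSD\\
\hline
$m=2$, $n\ge4$ & none & -- & PSD\\
\hline
$m\ge3$ & none & none & PSD
\end{tabular}
\end{center}

\begin{corollary}
With three or more factors, no nontrivial entanglement class is representable. This applies in particular to the biseparable cone $\Sigma(X)$, where $X$ consists of the vectors which factor across some bipartition, and to the W class of three qubits. \qed
\end{corollary}

Let $f$ be a nonconstant homogeneous $G$-invariant polynomial. The associated entanglement measure is the convex roof
\[
E_f(\varrho)=\min\Big\{\sum_l|f(x_l)|^{2/\deg f}\ \Big|\ \varrho=\sum_l x_lx_l^*\Big\}.
\]
Its zero set is $\Sigma(\{f=0\})$, and is a linear section of its epigraph. There is no such $f$ on $\C^2\otimes\C^3$, and on $\C^2\otimes\C^2$ it is a multiple of a power of the determinant.

\begin{corollary}
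Up to a constant factor, the two-qubit concurrence is the only measure $E_f$ with a representable zero set. No other such measure has a representable epigraph. In particular, the three-tangle of mixed states has none. \qed
\end{corollary}

The tensor product structure was not used in Theorem \ref{ranktwo} or in Lemma \ref{orbit}. Applying them to the components of $X$ yields a result for other symmetry groups.

\begin{theorem}
Let a connected simple complex group of rank at least three act irreducibly on $\C^N$, and let $X\ne\{0\},\C^N$ be an invariant algebraic cone. Then $\Sigma(X)$ is not representable. \qed
\end{theorem}

This covers all nontrivial classes of bosons or fermions with at least four modes, for instance mixtures of Slater determinants, and also mixtures of pure fermionic Gaussian states of fixed parity with at least four modes.

For cones without symmetry our condition is only necessary. By Theorem \ref{ranktwo} and Proposition \ref{dichotomy}, the remaining candidates have components which are swept out by a one-parameter family of linear spaces or have at most a two-parameter family of tangent spaces. We have not determined which of these give representable cones. Nor do our results bound the size of approximate descriptions, which for the separable cone is studied in \cite{GHR}.

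\appendix

\section{Second fundamental forms of rank two}

The facts below belong to classical projective differential geometry; compare \cite{GH}. We include proofs for the reader's convenience.

\begin{lemma}\label{space}
Let ${\cal Q}$ be a linear space of complex quadratic forms of rank at most two. Then either all its elements are polynomials in the same two linear forms, or all of them have a common linear factor.
\end{lemma}

\begin{proof}
If no element has rank two, then $\dim{\cal Q}\le1$ and the assertion is clear. Otherwise we may assume $z_1z_2\in{\cal Q}$. Write $q\in{\cal Q}$ as
\[
q=q'(z_1,z_2)+z_1a+z_2b+q'',
\]
where the linear forms $a,b$ and the quadratic form $q''$ involve only $z_3,z_4,\dots$. The form $z_1z_2+\tau q$ has rank two for small $\tau$. Hence the Schur complement of its upper left $2\times2$ block vanishes. This complement is $\tau q''-\tau^2ab+O(\tau^3)$, so $q''=0$ and $ab=0$.

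A vector space is not a union of two proper subspaces. We may therefore assume that $b=0$ for all $q$. If also $a=0$ for all $q$, the first alternative holds. Otherwise $a\ne0$ on a dense subset of ${\cal Q}$. For these $q$ the coefficient of $z_2^2$ is zero, since $q$ would otherwise have rank three. Thus $z_1$ divides every element of ${\cal Q}$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $Z$ be an irreducible algebraic cone satisfying the rank two condition. Then one of the following holds.

i) The differential of the map $x\mapsto T_x$ has rank at most two.

ii) For general $x\in Z$ the elements of $\II_x$ have a common linear factor, unique up to a scalar. The hyperplane $L_x\subset T_x$ defined by it satisfies $x\in L_x\subset Z$, and the differential of $x\mapsto L_x$ has rank at most one.
\end{prop}

\begin{proof}
We work in the chart (\ref{graph}). Let $B=D^2\varphi(z)$, a symmetric bilinear map with values in $\C^c$. Its components span the second fundamental form at $(1,z,\varphi(z))$. The rank in i) is the codimension of their common kernel, i.e.\ the number of variables which they involve.

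Suppose that this number is at least three at a general point. By Lemma \ref{space} the components have a common linear factor $\sigma$. It is unique up to a scalar, since otherwise they would involve only two variables. Near a general point we can choose it to depend holomorphically on $z$. Put ${\cal D}=\ker\sigma$, so that $B$ vanishes on ${\cal D}\times{\cal D}$. Choose a vector field $e$ with $\sigma(e)=1$, and put $\psi(u)=B(e,u)$ for $u\in{\cal D}$. As three variables are involved, $\psi$ has rank at least two.

For holomorphic vector fields $u,y$ in ${\cal D}$, put
\[
\beta(y,u)=\sigma(\partial_yu)=-(\partial_y\sigma)(u).
\]
This is a bilinear form on ${\cal D}$ at each point. Let $v$ be another field in ${\cal D}$. Differentiating $B(u,v)=0$ in the direction $y$ gives
\[
D^3\varphi(u,v,y)=-\beta(y,u)\psi(v)-\beta(y,v)\psi(u).
\]
The left-hand side is symmetric. Comparing the arguments $(u,u,y)$ and $(u,y,u)$, we obtain
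\[
2\beta(y,u)\psi(u)=\beta(u,u)\psi(y)+\beta(u,y)\psi(u).
\]
For general $u,y$ the vectors $\psi(u),\psi(y)$ are linearly independent. Hence $\beta(u,u)=0$ and $2\beta(y,u)=\beta(u,y)$ identically. The first equation says that $\beta$ is skew-symmetric, and the second then gives $\beta=0$.

Thus $\partial_yu\in{\cal D}$ for all fields $u,y$ in ${\cal D}$. So ${\cal D}$ is integrable and constant along its leaves, which are therefore open subsets of affine hyperplanes. On each leaf $\varphi$ is affine, because $B$ vanishes on ${\cal D}\times{\cal D}$. The graph of $\varphi$ over a leaf hence spans a linear subspace contained in $Z$, and this subspace equals $L_x$ at each point $x$ of that graph. The leaves have codimension one, which proves ii).
\end{proof}

\end{document}
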